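\documentclass[12pt,a4paper]{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand\E{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Shrinkage under a misspecified default prior:\\ what maximum likelihood gets right}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A default prior for the signal-to-noise ratio can be fitted by maximum likelihood to a corpus of studies, but the fitted family will rarely contain the true distribution of effects. We show that the resulting inference has exact guarantees all the same. Suppose the family is closed under rescaling and under adding normal noise, as mixtures of normals are. Then, in a large corpus and for every true distribution with finite variance, the regression of the true effects on the posterior means has slope one, the average posterior variance is at least the mean squared error, and the posterior mean is at least as accurate as the best linear shrinkage. Without closure, the fitted prior can be arbitrarily worse than no shrinkage at all. For $n$ studies with arbitrary fixed effects, every fixed point of the EM algorithm for a mixture of zero-mean normals has total loss at most that of the James--Stein estimator plus a polylogarithmic term. With an unrestricted number of components, the maximum likelihood fit also attains the minimax constant for sparse effects. No assumption is made about how effects are related to standard errors.
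\end{abstract}

\section{Introduction}

Noisy estimates tend to exaggerate, and a natural remedy is to shrink them with a prior learned from similar studies. Van Zwet and Gelman \cite{vzg} proposed to do this routinely. They fit a mixture of two zero-mean normal distributions to the signal-to-noise ratios (SNRs) in a corpus, and scale it by the standard error of the study at hand. Stephens \cite{stephens} uses larger mixtures in a similar way in genomics. The hope is that such a prior does better in the long run than the flat prior, and that its inferences are calibrated across the corpus.

Both properties hold if the fitted prior is correct. However, there is no reason why real effects should be symmetric, or unimodal, or independent of their standard errors after scaling. The sharp theory of empirical Bayes \cite{jz,sgs,chenwu} requires the family of priors to contain the true distribution. Otherwise, maximum likelihood targets the member that is closest in Kullback--Leibler divergence, which need not have a small squared error. For this reason, Xie, Kou and Brown \cite{xkb} and Ghosh et al.\ \cite{gikl} recommend minimizing Stein's unbiased risk estimate instead. What is known about misspecified fits includes limit distributions for the hyperparameters \cite{leedeb}, a worst-case bound up to a constant factor for location--scale models \cite{chen}, and rates over sparse classes for particular heavy-tailed priors \cite{js,psv}. As far as we know, it has not even been established that the prior of \cite{vzg} improves on the unshrunk estimate.

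Here we show that it does, for every true distribution, and that much more is true. The reason is that the likelihood equations are calibration equations. The score for the scale of the prior is an unbiased estimate of the exaggeration that remains after shrinkage. The score for adding normal noise to the prior gives an unbiased estimate of the amount by which the posterior variance understates the error. If the family can move in these two directions, then maximum likelihood corrects both, however badly it fits otherwise.

We first show that a misspecified prior can do real harm. In Section 3 we give the guarantees for general families, both in the population and in a finite corpus. In Section 4 we obtain stronger results for mixtures of normals. Section 5 is a discussion, and the proofs are in the appendix.

\section{Misspecification and the risk of shrinking}

We assume that, given $\beta$ and $s$, the estimate $b$ is normal with mean $\beta$ and standard deviation $s$. Write $\theta=\beta/s$ for the SNR and
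$$z=b/s=\theta+\varepsilon,$$
where $\varepsilon$ is standard normal and independent of $(\theta,s)$. We denote its density by $\varphi$.

A {\em working prior} $G$ for $\theta$ implies the density $g(z)=\int\varphi(z-x)\,G(dx)$. By Tweedie's formula \cite{efron}, the working posterior mean and variance are
\begin{equation}\label{tweedie}
\delta(z)=z+\psi(z),\qquad V(z)=\delta'(z),\qquad\text{where }\psi=g'/g .
\end{equation}
The estimate of $\beta$ is $\hat\beta=s\,\delta(z)$. We often write $\delta$ for $\delta(z)$, and similarly for other functions. The symbol $\E$ always refers to the {\em true} distribution, which has nothing to do with $G$. In a very large corpus, maximum likelihood selects the member of a family $\mathcal G$ that maximizes $\E\log g(z)$.

The unshrunk estimate $z$ has mean squared error 1. One might expect any reasonable family to do at least as well, but that is not so.

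\begin{proposition}\label{prop:bad}
Let $\mathcal G$ consist of the mixtures of a point mass at zero and a zero-mean normal distribution. For every $B$ there is a bounded, symmetric true distribution such that every maximizer of $\E\log g(z)$ has $\E(\delta-\theta)^2>B$.
\end{proposition}

Dependence between $\beta$ and $s$ is a second source of trouble \cite{xkb,chen}. Suppose we fit a zero-mean normal prior to $\beta$ itself, when half of the studies have $\beta=0$ and a tiny standard error, and the other half have $\beta=\pm10$ and $s=1$. As the tiny standard error tends to zero, so does the fitted prior variance. The mean squared error then tends to 50, compared to $1/2$ without shrinkage.

The family in Proposition \ref{prop:bad} differs from that of \cite{vzg} only in that one variance is fixed at zero. We will see that freeing this variance removes the first problem completely, and that weighting the likelihood removes the second.

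\section{Guarantees from the likelihood equations}

\subsection{Scores measure miscalibration}

If the working prior were correct, the error $\theta-\delta$ would be orthogonal to every function $u(z)$. We cannot check this directly, because we never see $\theta$. However, Stein's identity \cite{stein} provides an observable substitute,
$$T_u=-u'-\psi u=-(gu)'/g .$$
For two choices of $u$, this substitute is a score function.

\begin{theorem}\label{thm:score}
Let $G$ be any working prior, and let $u$ be continuously differentiable, with $u$ and $u'$ of polynomial growth. Then, for every value of $\theta$,
\begin{equation}\label{unbiased}
\E\{(\theta-\delta)\,u\mid\theta\}=\E\{T_u\mid\theta\}.
\end{equation}
Let $\xi$ have distribution $G$, and let $\zeta$ be an independent standard normal variable.
\begin{enumerate}
\item If $g_t$ is the density implied by the prior $e^t\xi$, then $\partial_t\log g_t=T_\delta$ at $t=0$.
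\item If $g_t$ is the density implied by the prior $\xi+\sqrt t\,\zeta$, then $2\,\partial_t\log g_t=g''/g=-T_\psi$ at $t=0$.
\end{enumerate}
\end{theorem}

\subsection{Closed families}

We call $\mathcal G$ {\em closed} if, whenever it contains the distribution of $\xi$, it also contains those of $e^t\xi$ for all real $t$ and of $\xi+\sqrt t\,\zeta$ for all $t>0$. Mixtures of $K$ normals with free variances are closed, with either zero or free means. So are the normal scale mixtures, the symmetric unimodal distributions, the log-concave distributions, and the class of all distributions. Any other family, such as the $t$ family, can be made closed by adding a free scale and an independent normal term with a free variance.

\begin{theorem}\label{thm:pop}
Suppose that $\E\theta^2<\infty$ and that $G$ maximizes $\E\log g(z)$ over a closed family $\mathcal G$. Then $D=-\E(g''/g)$ is nonnegative, and
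\begin{align}
\E(\theta\delta)&=\E\delta^2,\label{slope}\\
\E(\delta-\theta)^2&=\E V-D,\label{variance}\\
\E(\delta-\theta)^2&=\E(cz-\theta)^2-\E(\delta-cz)^2-2cD\qquad\text{for all }c.\label{pyth}
\end{align}
If $G$ is the convolution of a member of $\mathcal G$ with a nondegenerate zero-mean normal distribution, then $D=0$.
\end{theorem}

Equation (\ref{slope}) says that the regression through the origin of the true effects on the shrunken estimates has slope exactly one. In this sense, the exaggeration is gone. Equation (\ref{variance}) says that the reported posterior variance is correct on average, except at the boundary of the family, where it is conservative. For a mixture of normals it is correct whenever all the fitted variances are positive.

Equation (\ref{pyth}) says that $\delta$ is at least as accurate as every linear rule $cz$ with $c\ge0$. This includes the unshrunk estimate and the large-sample limit of the James--Stein estimator \cite{jamesstein}. Moreover, the gain is at least $\E(\delta-cz)^2$, which involves only observable quantities. So, the more the fitted rule departs from linear shrinkage, the more it must have gained.

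The inequality $D\ge0$ is an averaged form of the superharmonicity that gives minimax Bayes rules in high dimensions \cite{stein,george}. In one dimension no density has $g''\le0$ everywhere, but maximum likelihood arranges for the inequality to hold on average. Likelihood equations have been compared with unbiased risk estimates before, for linear smoothers \cite{kouefron} and for the correctly specified nonparametric fit \cite{ritov}.

For parametric families, the two score directions are also necessary.

\begin{proposition}\label{prop:converse}
Let $G$ have finite variance and a support that contains an interval. Let $S_1,\dots,S_m$ be the scores at $G$ of a parametric family, assumed continuous, of at most quadratic growth, and with mean zero under $g$. Consider all true distributions with finite variance for which $\E S_j=0$ for all $j$. Then $\E(\delta-\theta)^2\le\E V$ for all of them if and only if $T_\psi$ is a linear combination of the $S_j$. Likewise, (\ref{slope}) holds for all of them if and only if $T_\delta$ is such a combination.
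\end{proposition}

\subsection{A finite corpus}

Now let $\theta_1,\dots,\theta_n$ be fixed numbers and let $z_i=\theta_i+\varepsilon_i$, with independent standard normal errors. We do not assume that the studies are exchangeable. We choose fixed weights $\omega_i\in(0,1]$, maximize $\sum_i\omega_i\log g(z_i)$, and write
$$\langle x,y\rangle=\sum_i\omega_ix_iy_i,\qquad\|x\|^2=\langle x,x\rangle .$$
Inside these expressions, $\delta$ stands for the vector with entries $\delta(z_i)$. Equal weights measure the error in standard error units. With $\omega_i\propto s_i^2$, the loss $\|\delta-\theta\|^2$ is proportional to the ordinary squared error $\sum_i(\hat\beta_i-\beta_i)^2$. The letter $C$ denotes an absolute constant, which may change from line to line.

\begin{theorem}\label{thm:finite}
Suppose $|\theta_i|\le M$, put $\Lambda=1+M^2+\log n$ and $R=C\Lambda^5$, and fix $\gamma\in(0,1]$. With probability at least $1-Cn^{-10}$, every maximizer over every closed family satisfies
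\begin{align}
|\langle\delta,\theta-\delta\rangle|&\le\gamma\|\delta\|^2+R/\gamma,\label{fslope}\\
\|\delta-\theta\|^2&\le\textstyle\sum_i\omega_iV(z_i)+\gamma n+R/\gamma,\label{fvariance}\\
\|\delta-\theta\|^2+\tfrac12\|\delta-cz\|^2&\le\|cz-\theta\|^2+R\qquad\text{for all }c\in[0,1].\label{fpyth}
\end{align}
\end{theorem}

Since (\ref{fpyth}) holds for all $c$ at once, $c$ may depend on the data or even on $\theta$. In particular, the fit is as good as the positive-part James--Stein estimator, up to a total of $R$ over all $n$ studies. Some remainder is unavoidable, because for $n=1$ the unshrunk estimate is admissible.

\subsection{Scaling by the standard error}

More generally, we could put the working prior on $\beta/s^\alpha$. The choice $\alpha=1$ is that of \cite{vzg}, and $\alpha=0$ is the usual model in which $\beta$ and $s$ are independent. Study $i$ then has its own working density $g_i(z)=\int\varphi(z-s_i^{\alpha-1}\xi)\,G(d\xi)$. We maximize $\sum_i\omega_i\log g_i(z_i)$, and let $\hat\beta_i$ be the working posterior mean of $\beta_i$.

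\begin{theorem}\label{thm:alpha}
Suppose $|\theta_i|\le M$ and $1/S\le s_i^{\alpha-1}\le S$. With probability at least $1-Cn^{-10}$, every maximizer over every closed family satisfies
$$\sum_i\omega_is_i^{2\alpha-4}(\hat\beta_i-\beta_i)^2\le\sum_i\omega_is_i^{2\alpha-4}(b_i-\beta_i)^2+C_S\Lambda^5,$$
where $C_S$ depends only on $S$.
\end{theorem}

So the usual model, including its nonparametric version, is safe under arbitrary dependence between $\beta$ and $s$, but in a loss that weights each study by $s^{-4}$. To make it safe in ordinary squared error, it is enough to weight the log likelihood by $s^4$.

On the scale of $\beta$, the first score in Theorem \ref{thm:score} calibrates with weights $\omega s^{-2}$ and the second with weights $\omega s^{2\alpha-4}$. The comparison with linear shrinkage uses both, and the weights agree precisely when $\alpha=1$. This is a reason for scaling by the standard error that does not require the SNR to be independent of $s$.

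\section{Mixtures of zero-mean normals}

\subsection{Any number of components}

Let $G$ have $K$ zero-mean normal components with probabilities $p_k>0$ and variances $\tau_k^2\ge0$. Put $w_k=1/(1+\tau_k^2)$ and $f_w(z)=\sqrt w\,\varphi(\sqrt w\,z)$. The posterior probability of component $k$ is $r_k=p_kf_{w_k}/g$, and $\delta(z)=z\sum_k(1-w_k)r_k(z)$. Every local maximum of the likelihood satisfies
\begin{equation}\label{em}
p_k=\frac{\sum_i\omega_ir_k(z_i)}{\sum_i\omega_i},\qquad
1+\tau_k^2=\max\left\{1,\ \frac{\sum_i\omega_ir_k(z_i)z_i^2}{\sum_i\omega_ir_k(z_i)}\right\}.
\end{equation}
The solutions of (\ref{em}) are the fixed points of the EM algorithm.

A direct calculation gives $T_{zr_k}=r_k(w_kz^2-1)$, which is the score for the log standard deviation of $z$ in component $k$. Hence the calibration extends to each component separately. To state the consequence, consider an oracle who knows all the $\theta_i$ and may replace the fitted shrinkage multipliers $1-w_k$ by any others. The oracle's rules are
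$$\delta_c(z)=z\sum_kc_kr_k(z),\qquad c\in[0,1]^K,$$
and they include the linear rules.

\begin{theorem}\label{thm:mix}
Let $N\ge10$ be such that $n\le N$, $|\theta_i|\le N$ and $\omega_i\ge1/N$. Put $R=C\log^6N$ and fix $\gamma\in(0,1]$. With probability at least $1-CN^{-10}$, for every $K$, every solution of (\ref{em}) satisfies (\ref{fslope}), (\ref{fvariance}) and
\begin{equation}\label{oracle}
\|\delta-\theta\|^2+\tfrac12\|\delta-\delta_c\|^2\le\|\delta_c-\theta\|^2+R\qquad\text{for all }c\in[0,1]^K.
\end{equation}
\end{theorem}

The remainder does not depend on $K$, and it depends on the size of the effects only through a logarithm. There is no need to find the global maximum. The theorem also covers a new study, provided that we add it to the corpus before fitting.

\begin{corollary}\label{cor:new}
Suppose the $\theta_i$ are independent draws from any distribution with $\E\theta^2=v<\infty$. With equal weights, select a solution of (\ref{em}) by a measurable rule that ignores the order of the studies. Then
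$$\E\{\delta(z_n)-\theta_n\}^2\le\frac v{1+v}+\frac{C\log^6(10+n+v)}n .$$
\end{corollary}

\subsection{Sparse effects}

Linear shrinkage is a weak benchmark when most effects are near zero and a few are large. In that situation we should let the data choose $K$. The likelihood over all mixtures of zero-mean normals has a maximizer with finitely many components \cite{lindsay}. This is the grid-free version of the normal mixture fit in \cite{stephens}. Write $|\theta_{(1)}|\ge\dots\ge|\theta_{(n)}|$ for the ordered effects.

\begin{theorem}\label{thm:sparse}
Let $\omega_i=1$, and let $N$ and $\gamma$ be as in Theorem \ref{thm:mix}. With probability at least $1-CN^{-10}$, every maximizer over all finite mixtures of zero-mean normals satisfies
$$\|\delta-\theta\|^2\le(1+\gamma)\min_{0\le m\le n}\left\{\sum_{j>m}\theta_{(j)}^2+2m\log\frac nm+\frac{Cm}\gamma\right\}+\frac{C\log^6N}\gamma ,$$
where the term $m\log(n/m)$ is zero for $m=0$.
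\end{theorem}

Suppose that at most $m$ effects are nonzero and that they are bounded by a fixed power of $n$. If $m/n\to0$ and $m/\log^6n\to\infty$, then taking $\gamma=\{\log(n/m)\}^{-1/2}$ gives a loss of at most $(2+o(1))\,m\log(n/m)$. The same bound holds for the risk, as in the proof of Corollary \ref{cor:new}. This is the minimax risk, including the constant \cite{djhs}.

Such bounds are known for model selection with suitably designed penalties \cite{wuzhou}. Here there is no penalty and no tuning, and the true distribution need not resemble a scale mixture.

\section{Discussion}

\subsection{Why a wrong prior can be a good default}

A default must work for people who will not check its assumptions. The prior of \cite{vzg} was derived from symmetry, independence and exchangeability, together with a convenient functional form. We have found that none of these is needed for it to improve on the flat prior, to remove exaggeration in the sense of (\ref{slope}), and to report an adequate average variance. A family that fits better may gain more. The guarantee itself comes from two particular directions of flexibility, and these cost at most two parameters.

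\subsection{Limitations}

Our guarantees are averages over the corpus. They need not hold within a subfield or at a particular value of $z$. We do not claim that maximum likelihood finds the member of the family with the smallest risk, which is the aim of \cite{xkb,gikl}. The remainders in our finite-sample bounds are not optimized, and they are not numerically useful for a corpus of a hundred studies. If the variances of a mixture are restricted to a grid, then the second equation in (\ref{em}) need not hold, and our theorems do not apply as stated.

We have dropped the assumptions on the prior, but we still rely on the normal likelihood. Approximate normality is studied in \cite{cdi}. Publication bias invalidates (\ref{unbiased}), so the corpus must still be collected without selection on the results.

\subsection{What about posterior probabilities?}

We have calibrated the posterior mean and variance, but not the coverage of posterior intervals or the probability of a sign error. These are not among the quantities in (\ref{unbiased}), and they are sensitive to the fine structure of the prior. We do not know if there is a useful family for which maximum likelihood makes them conservative under every true distribution.

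\appendix

\section{Proofs of the population results}

Write $\E_G(\cdot\mid z)$ for the working posterior expectation. Since $\E_G(e^{(\theta-z)^2/2}\mid z)=\varphi(0)/g(z)$, Jensen's inequality gives
\begin{equation}\label{growth}
\psi^2+V=\E_G\{(\theta-z)^2\mid z\}\le2\log\{\varphi(0)/g(z)\}=O(1+z^2).
\end{equation}
The last bound is uniform over priors that give at least a fixed mass to a fixed bounded interval.

\begin{proof}[Proof of Theorem \ref{thm:score}]
Since $\theta-\delta=-\varepsilon-\psi$, we have
\begin{equation}\label{pointwise}
(\theta-\delta)u=T_u-(\varepsilon u-u').
\end{equation}
The last term has conditional mean zero by Stein's identity, which proves (\ref{unbiased}). Differentiating $\int\varphi(z-e^t\xi)\,G(d\xi)$ at $t=0$ and dividing by $g$ gives
$$\E_G\{\theta(z-\theta)\mid z\}=z\delta-\delta^2-V=-\psi\delta-\delta'=T_\delta .$$
Along the second path, $g_t$ solves the heat equation $2\,\partial_tg_t=g_t''$. Finally, $g''/g=\psi'+\psi^2=-T_\psi$.
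\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pop}]
By (\ref{growth}), along both paths the derivative of $\log g_t(z)$ is $O(1+z^2)$, uniformly for $t$ near zero. So we may differentiate under the expectation. Both paths lie in $\mathcal G$. The first is two-sided, so $\E T_\delta=0$. The second is one-sided, so $D=\E T_\psi\ge0$. Under the last condition of the theorem, the second path extends to small negative $t$, and then $D=0$.

By (\ref{unbiased}), we now have $\E(\theta-\delta)\delta=0$ and $\E(\theta-\delta)\psi=D$. The first of these is (\ref{slope}). By Stein's identity,
\begin{equation}\label{msev}
\E(\delta-\theta)^2=\E(\delta-\theta)(\varepsilon+\psi)=\E V-\E T_\psi,
\end{equation}
which is (\ref{variance}). Since $\delta-cz=(1-c)\delta+c\psi$, we have $\E(\theta-\delta)(\delta-cz)=cD$. Expanding the square of $\theta-cz=(\theta-\delta)+(\delta-cz)$ gives (\ref{pyth}).
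\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:converse}]
Equations (\ref{unbiased}) and (\ref{msev}) hold for any working prior, so the conditions are sufficient. For necessity, let $T$ be $T_\psi$ or $T_\delta$, and suppose that $\E T\ge0$ under all the distributions considered. Put $q(\theta)=\E(T\mid\theta)$, $q_j(\theta)=\E(S_j\mid\theta)$ and $q_0=1$. By (\ref{unbiased}) with $G$ as the true distribution, $\int q\,dG=0$.

If $h$ is bounded and $\int hq_j\,dG=0$ for $j=0,\dots,m$, then $(1\pm th)\,dG$ is among the distributions considered when $t$ is small. Hence $\int hq\,dG=0$. By linear algebra, $q=\sum_{j=0}^m\lambda_jq_j$ almost everywhere under $G$, and integration shows that $\lambda_0=0$. These functions are real analytic, so the equality holds everywhere. Completeness of the normal location family gives $T=\sum_{j\ge1}\lambda_jS_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bad}]
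Let $\theta$ be uniform on $\{\pm m,\pm M\}$. We fix $m$ and let $M\to\infty$, so the $O(1)$ terms depend on $m$. Write $g=(1-p)\varphi+pf_w$, and let $\ell_m$ and $\ell_M$ be the conditional expectations of $\log g(z)$ given $|\theta|=m$ and $|\theta|=M$.

The choice $p=1/2$, $w=M^{-2}$ shows that a maximizer has $\ell_m+\ell_M\ge-\log M-O(1)$. Since $g(z)\le\min(1,1/|z|)$, we always have $\ell_m\le0$ and $\ell_M\le-\log M+O(1)$. So a maximizer has
$$\ell_M\ge-\log M-O(1)\qquad\text{and}\qquad\ell_m\ge-O(1).$$
As $g(z)\le e^{-wz^2/2}$, the first inequality forces $w\to0$. As $g\le1-p+\sqrt w$, the second then keeps $1-p$ away from zero. Thus $\delta(z)\to0$ for every fixed $z$. Since $|\delta(z)|\le|z|$, dominated convergence gives $\liminf\E(\delta-\theta)^2\ge m^2/2$. Now take $m^2>2B$.
\end{proof}

\section{A uniform version of Stein's identity}

For functions $u_1,\dots,u_n$, put
$$W(u)=\sum_i\omega_i\{\varepsilon_iu_i(z_i)-u_i'(z_i)\}.$$
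This has mean zero when the functions are fixed, but ours depend on the data. We will bound $W(u)$ by a small multiple of $\|u\|^2$, uniformly over the relevant functions. The change of variables below is the one-dimensional case of a formula of Ramer \cite{ramer}. Controlling a derivative by interpolation with high derivatives follows \cite{jz}, and the use of complex extensions of posterior means follows \cite{gikl}.

Fix $\Lambda\ge1$ and $a\ge1$. Call a smooth function $U$ {\em regular} if
$$|U'(x)|\le a\Lambda,\qquad|U^{(k)}(x)|\le e^{a\Lambda}(1+|x|)\,k!\,(a^2\Lambda)^{k/2}\quad(k\ge2).$$

\begin{lemma}\label{lem:stein}
Suppose $n\le e^\Lambda$ and $\gamma\in(0,1]$. Let $\mathcal N$ be a finite set of tuples $u=(u_1,\dots,u_n)$ such that each function $x\mapsto u_i(\theta_i+x)$ is regular. With probability at least $1-e^{-10\Lambda}$,
$$W(u)\le\gamma\|u\|^2+C_a\Lambda^3(\Lambda+\log|\mathcal N|)/\gamma\qquad\text{for all }u\in\mathcal N .$$
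\end{lemma}

\begin{proof}
Constants in this proof depend on $a$. Let $U$ be regular, and write $U$ for $U(\varepsilon)$.

{\em Step 1.} Let $d_j$ be the coefficients of $U$ in the orthonormal Hermite basis. Then $\E(U^{(k)})^2=\sum_jj(j-1)\cdots(j-k+1)d_j^2$. Put $k=\lceil(2a+10)\Lambda\rceil$ and $J=2ea^2k^2\Lambda$, so that $2k\le J\le C\Lambda^3$. Splitting the sum for $\E U'^2$ at $J$ gives
$$\E U'^2\le J\,\E U^2+(2/J)^{k-1}\E(U^{(k)})^2 .$$
By regularity, $\E(U^{(k)})^2\le4e^{2a\Lambda}(a^2k^2\Lambda)^k$. So the last term is at most $4a^2k^2\Lambda\,e^{2a\Lambda-k+1}\le Ce^{-2\Lambda}$.

{\em Step 2.} Put $\ell=a\Lambda$ and $Q=20\ell\sqrt\Lambda$. We claim that
\begin{equation}\label{reverse}
\E U'^2\le J\,\E\min(U^2,Q^2)+Ce^{-2\Lambda}.
\end{equation}
If $|U(0)|\ge Q/2$, then $|U|\ge5\ell$ when $|\varepsilon|\le1$. Hence $\E\min(U^2,Q^2)\ge\ell^2\ge\E U'^2$. If $|U(0)|<Q/2$, then $|U|\le Q$ when $|\varepsilon|\le10\sqrt\Lambda$, and $|U|\le2\ell|\varepsilon|$ otherwise. So truncation changes $\E U^2$ by at most $C\ell^2e^{-25\Lambda}$, and (\ref{reverse}) follows from Step 1.

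{\em Step 3.} Let $\lambda=\gamma/(C\Lambda^3)$, with $C$ so large that
$$4\lambda\ell\le1,\qquad2\lambda\le\gamma,\qquad\lambda\gamma Q^2\le1,\qquad16\lambda J\le\gamma .$$
The map $x\mapsto x-2\lambda U(x)$ is an increasing bijection. A change of variables in $\int\varphi=1$ gives
$$\E\left\{(1-2\lambda U')\exp(2\lambda\varepsilon U-2\lambda^2U^2)\right\}=1 .$$
Since $1-x\ge e^{-x-x^2}$ for $|x|\le1/2$, it follows that $\E e^{Y_1}\le1$, where
$$Y_1=2\lambda(\varepsilon U-U')-2\lambda^2U^2-4\lambda^2U'^2 .$$
Next, let $Y_2=4\lambda^2U'^2-\lambda\gamma\min(U^2,Q^2)$. For $x,y\in[0,1]$ we have $e^{x-y}\le1+2x-y/2$. With (\ref{reverse}), this gives $\E e^{Y_2}\le1+Ce^{-2\Lambda}$.

The variable $Y=\lambda(\varepsilon U-U'-\gamma U^2)$ is at most $(Y_1+Y_2)/2$. By convexity, $\E e^Y\le1+Ce^{-2\Lambda}$. By Jensen's inequality, the same bound holds for $\E e^{\omega Y}$ with $0\le\omega\le1$. Multiplying over the independent studies gives
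$$\E\exp\{\lambda(W(u)-\gamma\|u\|^2)\}\le C.$$
Markov's inequality and a union bound complete the proof.
\end{proof}

We verify regularity with the following lemma, in which $\E_*$ is an arbitrary expectation.

\begin{lemma}\label{lem:disc}
Let $X$ and $v$ be random variables with $0\le v\le1$ and $\E_*e^{X^2/2}\le e^H$, where $H\ge1$. For every complex $y$ with $|y|\le\rho=(32H)^{-1/2}$,
$$\E_*\big|e^{Xy-vy^2/2}-1\big|\le1/2 .$$
\end{lemma}

\begin{proof}
Put $t=1/(8H)$. Then
$$|Xy-vy^2/2|\le tX^2/2+|y|^2/(2t)+|y|^2/2\le tX^2/2+1/4.$$
By Jensen's inequality, $\E_*e^{tX^2/2}\le e^{1/8}$. Since $|e^x-1|\le e^{|x|}-1$, the expectation is at most $e^{3/8}-1<1/2$.
\end{proof}

\section{Proofs of Theorems \ref{thm:finite} and \ref{thm:alpha}}

Put $a_i=s_i^{\alpha-1}$, $\psi_i=g_i'/g_i$ and $\delta_i(z)=z+\psi_i(z)$. Theorem \ref{thm:finite} is the case $a_i=S=1$. Constants may depend on $S$. We work on the event $\max_i|\varepsilon_i|\le6\sqrt\Lambda$, which fails with probability at most $2e^{-17\Lambda}$. On this event, $|z_i|\le7\sqrt\Lambda$.

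\medskip\noindent{\em A lower bound on the fitted density.}
Rescaling any member of the family toward zero shows that the maximum is at least $\sum_i\omega_i\log\varphi(z_i)$. So a maximizer has $g_i(z_i)\ge e^{-26\Lambda}$ for some $i$. It must then give mass at least $e^{-26\Lambda}/2$ to the set $|z_i-a_i\xi|\le8\sqrt\Lambda$, which is contained in $|\xi|\le15S\sqrt\Lambda$. Consequently, for some constant $C_0$,
\begin{equation}\label{lower}
g_j(z)\ge e^{-C_0\Lambda}\qquad\text{for all $j$ and all }|z|\le7\sqrt\Lambda .
\end{equation}

\noindent{\em A finite set of priors.}
We match moments, as in \cite{gv}. Let $\eta=e^{-(3C_0+10)\Lambda}$, and consider $F(\xi)=\varphi^{(l)}(z-a_i\xi)$ for $l\le2$ and $|z|\le7\sqrt\Lambda$. Choose $L=C\sqrt\Lambda$ so that $|F|\le\eta/4$ for real $|\xi|>L$. On the complex disc $|\xi|\le2L$ we have $|F|\le e^{C\Lambda}$. So, on $[-L,L]$, the function $F$ is within $\eta/4$ of its Taylor polynomial in $\xi/L$ of degree $J=O(\Lambda)$, whose coefficients are bounded by $e^{C\Lambda}$.

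It follows that $g_i^{(l)}(z)$ is determined to within $\eta$ if we know the numbers
$$\int_{|\xi|\le L}(\xi/L)^j\,G(d\xi)\in[-1,1],\qquad j=0,\dots,J,$$
to within $e^{-C'\Lambda}$, for a suitable constant $C'$. Partition their range into cubes of that side, and choose one prior $\tilde G$ from each occupied cube. This gives $e^{O(\Lambda^2)}$ priors.

Put $B_i=\tilde g_i+\eta$ and $\tilde\psi_i=B_i'/B_i$. Suppose that $G$ satisfies (\ref{lower}) and is represented by $\tilde G$. Since $|g_i'|,|g_i''|\le1$ and $\psi_i'=g_i''/g_i-\psi_i^2$, both $|\psi_i-\tilde\psi_i|$ and $|\psi_i'-\tilde\psi_i'|$ are at most $C\eta e^{3C_0\Lambda}=Ce^{-10\Lambda}$ at the data.

\medskip\noindent{\em Regularity.}
Fix any real $z$. Let $\E_*$ give weight $\varphi(z-a_i\xi)\tilde G(d\xi)/B_i(z)$ to $(X,v)=(a_i\xi-z,1)$, and weight $\eta/B_i(z)$ to $(X,v)=(0,0)$. Then
$$B_i(z+y)/B_i(z)=\E_*e^{Xy-vy^2/2},\qquad\E_*e^{X^2/2}\le1/\eta .$$
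By Lemma \ref{lem:disc} with $H=\log(1/\eta)$, the logarithm of this ratio is analytic and bounded by 1 on $|y|\le\rho$. Cauchy's estimate gives $|\tilde\psi_i^{(k)}|\le(k+1)!\,\rho^{-k-1}$, where $\rho^{-2}=O(\Lambda)$. Thus $\tilde\psi_i$ is regular for a constant $a$, and it remains so after a shift and the addition of an affine function with slope in $[0,1]$.

Apply Lemma \ref{lem:stein} to the functions $\pm\{\tilde\psi_i(z)+dz-\kappa\theta_i\}$, with $\kappa\in\{0,1\}$ and $d$ on a grid in $[0,1]$ of mesh $e^{-10\Lambda}$. At the data, these functions and the $\varepsilon_i$ are $O(\sqrt\Lambda)$, by (\ref{growth}) and (\ref{lower}). So the approximations change $W(u)$ and $\|u\|^2$ by at most $Cn\Lambda e^{-10\Lambda}\le C$. We conclude that, with the required probability, every maximizer satisfies
\begin{equation}\label{uniform}
W(u)\le\gamma\|u\|^2+C\Lambda^5/\gamma\qquad\text{for all }u_i=\pm(\psi_i+dz-\kappa\theta_i),\ d\in[0,1].
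\end{equation}
We use this for the given $\gamma$ and for the value $1/4$.

\medskip\noindent{\em The likelihood equations.}
By Theorem \ref{thm:score} and closure,
\begin{equation}\label{equations}
\sum_i\omega_iT_{\delta_i}(z_i)=0,\qquad\sum_i\omega_ia_i^2\,T_{\psi_i}(z_i)\ge0,
\end{equation}
where the $i$th term is formed with $g_i$. Summing (\ref{pointwise}) gives
\begin{equation}\label{sum}
\langle\theta-\delta,u\rangle=\sum_i\omega_iT_{u_i}(z_i)-W(u).
\end{equation}
Suppose $a_i=1$. Taking $u=\pm\delta$ proves (\ref{fslope}). For $u=\delta-cz=(1-c)\delta+c\psi$, the sum in (\ref{sum}) is nonnegative. Therefore
\begin{equation}\label{compare}
\|\delta-u-\theta\|^2\ge\|\delta-\theta\|^2+\|u\|^2-2W(u),
\end{equation}
and (\ref{uniform}) with $\gamma=1/4$ proves (\ref{fpyth}).

Next, by (\ref{equations}) and (\ref{sum}),
$$\|\delta-\theta\|^2-\sum_i\omega_iV(z_i)=W(\delta-\theta)+\langle\psi,\delta-\theta\rangle\le W(\delta-\theta)+W(\psi).$$
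By (\ref{uniform}), this is at most $\gamma(\|\delta-\theta\|^2+\|\psi\|^2)+C\Lambda^5/\gamma$. By (\ref{fpyth}) with $c=1$, the sum in parentheses is at most $2\|\varepsilon\|^2+C\Lambda^5$. We use the chi-squared bound
\begin{equation}\label{chi}
\Pr(\chi^2_m>2m+3x)\le e^{-x}
\end{equation}
with $m=n$ and $x=10\Lambda$. Replacing $\gamma$ by $\gamma/4$ then gives (\ref{fvariance}).

For Theorem \ref{thm:alpha}, form $W$ and the norm with the weights $\omega_ia_i^2/S^2$. Lemma \ref{lem:stein}, and hence (\ref{uniform}), applies to these weights as well. The inequality in (\ref{equations}) gives (\ref{compare}) for $u=\psi$. The theorem follows because $a_i^2(\delta_i-\theta_i)^2=s_i^{2\alpha-4}(\hat\beta_i-\beta_i)^2$. \qed

\section{Details of Section 4}

Here $\Lambda=\log N$. We work on the event $\max_i|\varepsilon_i|\le N$, which fails with probability at most $N^{-10}$. On this event, $|z_i|\le2N$. For $h\in[-1,1]^K$, put $u_h(z)=z\sum_kh_kr_k(z)$.

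\begin{lemma}\label{lem:net}
There is a deterministic set of $e^{O(\Lambda^3)}$ functions $\tilde u(z)=zq(z)$, with $q$ even and $|q|\le1$, that has the following properties. Each function $x\mapsto\tilde u(\theta_i+x)$ is regular for an absolute constant $a$. For every solution of (\ref{em}) and every $h$, some $\tilde u$ satisfies $|u_h-\tilde u|+|u_h'-\tilde u'|\le CN^{-9}$ at all the $z_i$.
\end{lemma}

\begin{proof}
{\em Step 1.} Let $w_*=\min_kw_k$. The second equation in (\ref{em}) gives $w_*\ge1/(4N^2)$. The first gives $\sum_i\omega_if_{w_*}(z_i)/g(z_i)=\sum_i\omega_i$, and hence $g(z_i)\ge f_{w_*}(z_i)/N^2$.

Let $\mu$ put mass $p_k\sqrt{w_k}$ at $w_k-w_*$, and let $\nu$ put mass $h_kp_k\sqrt{w_k}$ there. These are measures on $[0,1]$, with $|\nu|\le\mu$ and $\mu[0,1]\le1$. For $l=0,1$, put
$$A_l(z)=\int v^le^{-vz^2/2}\,\nu(dv),\qquad B_l(z)=\int v^le^{-vz^2/2}\,\mu(dv).$$
Then $B_0(z_i)\ge\sqrt{w_*}/N^2\ge1/(2N^3)$, and
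$$u_h=\frac{zA_0}{B_0},\qquad u_h'=\frac{A_0}{B_0}-z^2\left(\frac{A_1}{B_0}-\frac{A_0B_1}{B_0^2}\right).$$
Let $\eta=N^{-20}$. If each of the four integrals changes by at most $2\eta$, then $u_h(z_i)$ and $u_h'(z_i)$ change by at most $CN^{11}\eta=CN^{-9}$.

{\em Step 2.} Split $[0,1]$ into $[0,2^{-J}]$ and the intervals $I_j=(2^{-j},2^{1-j}]$ for $j\le J$. Choose $J=O(\Lambda)$ so that $3N^22^{-J}\le\eta/4$. Let $|z|\le2N$. On the first interval, $v^le^{-vz^2/2}$ is within $\eta/4$ of its value at $v=0$.

Let $m_j$ be the midpoint of $I_j$. The same function is bounded by 2 on the complex disc $|v-m_j|\le m_j$, where $v$ has nonnegative real part. So its Taylor coefficients in $x=(v-m_j)/m_j$ are bounded by 2. On $I_j$ we have $|x|\le1/3$, and truncation at degree $J$ has error at most $3^{-J}\le\eta/4$.

Thus each of the four integrals is within $\eta/4$ of a linear combination, with coefficients bounded by 2, of at most $(J+1)^2$ local moments of $\mu$ or $\nu$. These moments lie in $[-1,1]$. Partition their range into cubes of side $\eta/\{4(J+1)^2\}$, and choose one pair $(\tilde\mu,\tilde\nu)$ from each occupied cube. There are $e^{O(\Lambda^3)}$ such pairs, and a pair reproduces the four integrals of any other pair in its cube to within $\eta$. Define $q=\tilde A_0/(\tilde B_0+\eta)$ and $\tilde u=zq$. Step 1 gives the approximation.

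{\em Step 3.} Add an atom of size $\eta$ at zero to $\tilde\mu$, and let $\tilde h$ be the density of $\tilde\nu$ with respect to the resulting measure. Then $|\tilde h|\le1$. For real $z$, let $\E_*$ refer to this measure multiplied by $e^{-vz^2/2}$ and normalized. Then $q(z)=\E_*\tilde h$ and $\E_*e^{vz^2/2}\le2/\eta$. With $H=\log(2/\eta)=O(\Lambda)$, Jensen's inequality gives $z^2\E_*v\le2H$. Hence
$$|\tilde u'(z)|=|\E_*\tilde h-z^2\,\mathrm{Cov}_*(\tilde h,v)|\le1+4H .$$
Put $X=-vz$, so that $X^2\le vz^2$. By Lemma \ref{lem:disc},
$$q(z+y)=\frac{\E_*(\tilde h\,e^{Xy-vy^2/2})}{\E_*e^{Xy-vy^2/2}}$$
is analytic and bounded by 3 on $|y|\le\rho$. Cauchy's estimate gives $|\tilde u^{(k)}(z)|\le3(1+|z|)\,k!\,\rho^{-k}$. As $|\theta_i|\le e^\Lambda$ and $\rho^{-2}=O(\Lambda)$, regularity follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
Apply Lemma \ref{lem:stein} to the functions $\tilde u-\kappa\theta_i$, with $\kappa\in\{0,1\}$. At the data, these functions and the $\varepsilon_i$ are $O(N)$, so the approximation in Lemma \ref{lem:net} changes $W$ and the squared norm by $O(1)$. With the required probability, every solution of (\ref{em}) therefore satisfies
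\begin{equation}\label{uniformmix}
W(u)\le\gamma\|u\|^2+C\Lambda^6/\gamma\qquad\text{for all }u_i=u_h-\kappa\theta_i,
\end{equation}
both for the given $\gamma$ and for the value $1/4$.

Since $gzr_k=p_kzf_{w_k}$, we have $T_{zr_k}=r_k(w_kz^2-1)$. By (\ref{em}), the sum $\sum_i\omega_iT_{zr_k}(z_i)$ is zero if $w_k<1$ and nonpositive if $w_k=1$. The functions $\delta$, $\psi$ and $\delta-\delta_c$ are of the form $u_h$, with $h_k$ equal to $1-w_k$, $-w_k$ and $1-w_k-c_k$, respectively. When $w_k=1$, the first of these is zero and the other two are nonpositive.

So (\ref{equations}) holds with $a_i=1$, and (\ref{compare}) holds for $u=\delta-\delta_c$. This proves (\ref{oracle}). Inequalities (\ref{fslope}) and (\ref{fvariance}) follow as in Appendix C, with (\ref{uniformmix}) in place of (\ref{uniform}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:new}]
Condition on the $\theta_i$, and take $N=10+n+\max_i|\theta_i|$. Since $|\delta(z)|\le|z|$, the loss has conditional second moment $O(N^6)$. By the Cauchy--Schwarz inequality, the exceptional event contributes $O(1)$ to the risk.

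Use (\ref{oracle}) with all $c_k=v/(1+v)$. This linear rule has risk $v/(1+v)$ per study. The function $x\mapsto\log^6(e^5+x)$ is concave and $\E N\le10+n+\sqrt{nv}$, so $\E\log^6N\le C\log^6(10+n+v)$. By symmetry, all $n$ studies have the same risk.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
We may assume $\gamma\le1/2$. A maximizer solves (\ref{em}), so $\sum_i(\delta'+\psi\delta)(z_i)=0$. Together with $\varepsilon+\psi=\delta-\theta$, this gives
$$W(\delta-\theta)=\langle\varepsilon,\delta-\theta\rangle+\langle\psi,\delta\rangle=\|\delta-\theta\|^2+\langle\psi,\theta\rangle .$$
Hence, by (\ref{uniformmix}),
\begin{equation}\label{bias}
(1-\gamma)\|\delta-\theta\|^2\le-\sum_i\theta_i\psi(z_i)+C\Lambda^6/\gamma .
\end{equation}
Let $I$ index the $m$ largest $|\theta_i|$, and put $P=\sum_{i\notin I}\theta_i^2$. We bound the sum in (\ref{bias}) separately over $I$ and its complement.

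{\em Small effects.} For $\tilde u$ in the set of Lemma \ref{lem:net}, the function $z+\tilde u(z)$ is odd and is nonnegative for $z>0$. So $\theta_i\,\E\{z_i+\tilde u(z_i)\}\ge0$, and $F=-\sum_{i\notin I}\theta_i\tilde u(z_i)$ has mean at most $P$. As a function of $\varepsilon$, it is Lipschitz with constant $\ell=a\Lambda\sqrt P$. Gaussian concentration \cite{blm} states that $\Pr(F>\E F+\ell\sqrt{2x})\le e^{-x}$. Take $x=C\Lambda^3$ and a union bound over $\tilde u$ and $m$. Since $\psi$ is of the form $u_h$, with the required probability
\begin{equation}\label{small}
-\sum_{i\notin I}\theta_i\psi(z_i)\le(1+\gamma)P+C\Lambda^5/\gamma .
\end{equation}

{\em Large effects.} Write $\psi(z)=-z\bar w(z)$, where $\bar w=\sum_kw_kr_k\le1$. Then
$$-\theta_i\psi(z_i)=(z_i^2-\varepsilon_iz_i)\,\bar w(z_i)\le(1+\gamma)z_i^2\bar w(z_i)+\varepsilon_i^2/(4\gamma).$$
By (\ref{chi}), with the required probability $\sum_{i\in I}\varepsilon_i^2\le2m+C\Lambda$ for all $m$.

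Adding a new component cannot increase the likelihood, so $\sum_if_w(z_i)/g(z_i)\le n$ for all $w\in(0,1]$. Take $w=\gamma w_k$, multiply by $p_k$, and sum over $k$ to obtain
$$\sum_i\sum_kr_k(z_i)\exp\{(1-\gamma)w_kz_i^2/2\}\le n/\sqrt\gamma .$$
Keep only the terms with $i\in I$, and apply Jensen's inequality over $k$ and then over $i$. For $m\ge1$, this gives
$$\sum_{i\in I}z_i^2\bar w(z_i)\le\frac{2m\log(n/m)+m\log(1/\gamma)}{1-\gamma}.$$
Substituting these bounds and (\ref{small}) into (\ref{bias}), we find that, for all $m$,
$$\|\delta-\theta\|^2\le(1+C\gamma)\{P+2m\log(n/m)\}+C(m+\Lambda^6)/\gamma .$$
Dividing $\gamma$ by a constant completes the proof.
\end{proof}

\end{document}
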